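# A short proof of the uniform $L^p$ bounds for gradients of geodesic-length functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wu proved that the Weil–Petersson gradient of the length $\ell$ of a systole, or of a simple closed geodesic of bounded length, has $L^p$ norm comparable to $\ell^{1/p}$, uniformly in the genus. We give a short proof directly from Gardiner's formula for the gradient. The upper bound comes from the fact that disjoint discs in the unit disc have total Euclidean area at most $\pi$. The lower bound comes from rotating a contour. All constants are explicit.

## 1. Introduction

Let $X$ be a closed oriented hyperbolic surface of any genus $g\ge2$, and let $\alpha\subset X$ be a simple closed geodesic of length $\ell$. The Weil–Petersson gradient $\nabla\ell_\alpha$ of its length function is a harmonic Beltrami differential on $X$. We write $\|\cdot\|_p$ for the $L^p$ norm with respect to hyperbolic area $dA$, and put $1/\infty=0$. A *systole* is a shortest closed geodesic; it is always simple.

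We prove the main theorem of Wu [8, Theorem 1.1] in the following explicit form.

**Theorem A.** *Let $1\le p\le\infty$.*

1. *If $\alpha$ is a systole, then*
$$\tfrac12\,\ell^{1/p}\le\|\nabla\ell_\alpha\|_p\le 14\,\ell^{1/p}.$$
2. *If $\ell\le L_0$, then*
$$\tfrac12e^{-L_0/2}\,\ell^{1/p}\le\|\nabla\ell_\alpha\|_p\le 14e^{L_0}\,\ell^{1/p}.$$

Both parts follow from one inequality, valid for every simple closed geodesic. Call $w>0$ *admissible* if distinct lifts of $\alpha$ to the hyperbolic plane are at distance at least $2w$ from each other.

**Theorem B.** *If $w$ is admissible and $1\le p\le\infty$, then*
$$\frac{(2\ell\sinh w)^{1/p}}{\cosh w}\ \le\ \frac\pi2\,\|\nabla\ell_\alpha\|_p\ \le\ (\pi\ell)^{1/p}\Big(\coth\frac w2\Big)^{2-2/p}.$$

### Previous results

For $p=2$, the lower bound follows from Riera's formula [3]. The upper bound for $p=2$ is due to Wolpert [5] for curves of bounded length and to Wu [7] for systoles. Bridgeman and Bromberg [1] made the $L^2$ bounds explicit and asymptotically sharp. Pointwise estimates for curves of bounded length are in Wolpert [6, §3].

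The only proof of the full theorem that I know is Wu's [8]. For the $L^\infty$ upper bound, it first computes the Laplacian of a majorant and locates its maximum by the maximum principle. It then applies a mean value inequality in three separate cases: systoles bounded below, very short curves, and curves of intermediate length. Each case needs its own control of the injectivity radius. The lower bounds are then deduced from Riera's formula.

### What is new

- **One area comparison (Lemma 1) replaces the whole $L^\infty$ argument**, that is, §§3–4 of [8]. It needs no Laplacian, maximum principle, mean value inequality, injectivity radius or division into cases.
- **Riera's formula is not used.** Lemma 2 is a form of his inequality $\|\nabla\ell_\alpha\|_2^2\ge 2\ell/\pi$, and we prove it by a contour rotation. It gives the lower bound for all $p$ at once.
- **The result is more precise.** We obtain Theorem B, the constants in Theorem A, and the sharp asymptotic constant for every $p$ (§6).

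The proof uses only Gardiner's formula, which is also the starting point of [8], and elementary analysis and hyperbolic geometry. The part of the collar lemma that we need is proved in §5.

Some ingredients are old. Disjoint discs or strips in the lifted collars are used to estimate related sums in [5], [1] and [9, Lemma 3.1], and a Euclidean area appears in the mean value estimate of [1]. The point of Lemma 1 is to centre the disc model at the point of evaluation, so that each term of the series is bounded directly by the area of a disc. The unfolding (3) and Lemma 3 are standard, and versions of both appear in [8]. We prove them too.

## 2. The gradient as a sum over lifts

Write $X=\Gamma\backslash\mathbb H$, where $\mathbb H$ is the upper half-plane with coordinate $z=re^{i\theta}$ and $y=\operatorname{Im}z$. Normalize so that the imaginary axis $I$ is a lift of $\alpha$. Its stabilizer is generated by $T(z)=e^\ell z$. Recall that
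$$\operatorname{sech}d(z,I)=\sin\theta,\qquad dA=\frac{dr\,d\theta}{r\sin^2\theta}.\tag{1}$$

The cosets $\langle T\rangle E$ in $\Gamma$ correspond bijectively to the lifts $L=E^{-1}(I)$ of $\alpha$. **Gardiner's formula** [2], in the normalization of [4] and [8], states that
$$\nabla\ell_\alpha=\frac2\pi\,y^2\,\overline{\Theta(z)}\,\frac{d\bar z}{dz},\qquad\text{where}\quad \Theta=\sum_L q_L,\quad q_L=\Big(\frac{E'}{E}\Big)^2 .$$
Since $y|E'(z)|=\operatorname{Im}E(z)$, equation (1) gives $y^2|q_L(z)|=\sin^2\arg E(z)=\operatorname{sech}^2d(z,L)$. Hence
$$F:=\frac\pi2|\nabla\ell_\alpha|=y^2|\Theta|\ \le\ H:=\sum_L\operatorname{sech}^2d(z,L).\tag{2}$$
Both $F$ and $H$ are functions on $X$.

The lifts are pairwise disjoint and form a locally finite family. A lift $L\ne I$ cannot end at $0$ or $\infty$, since the lifts $T^nL$ would then accumulate on $I$. So its endpoints $a,b$ are nonzero real numbers **of the same sign**.

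## 3. The upper bound in Theorem B

In this section and the next, $w$ is admissible.

**Lemma 1.** *At every point, $H\le\coth^2(w/2)$.*

*Proof.* Use the unit disc model with the given point at $0$. For each lift $L$, let $D_L$ be the open hyperbolic disc of radius $w$ centred at the point of $L$ nearest to $0$. These discs are disjoint, because their centres are at least $2w$ apart.

Put $u=\tanh\big(d(0,L)/2\big)$ and $t=\tanh(w/2)$. After a rotation, $D_L$ is the Euclidean disc with diameter $\big(\frac{u-t}{1-ut},\frac{u+t}{1+ut}\big)$. Its Euclidean radius is therefore
$$t\,\frac{1-u^2}{1-u^2t^2}\ \ge\ t\,\frac{1-u^2}{1+u^2}\ =\ t\operatorname{sech}d(0,L).$$
The Euclidean areas of the $D_L$ add up to at most $\pi$. Thus $\pi t^2H\le\pi$. ∎

The images of a fundamental domain of $\Gamma$ under the coset representatives $E$ together form a fundamental domain of $\langle T\rangle$. So, by (1),
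$$\int_XH\,dA=\int_{1\le|z|<e^\ell}\sin^2\theta\,dA=\int_0^\pi\!\!\int_1^{e^\ell}\frac{dr}{r}\,d\theta=\pi\ell.\tag{3}$$
Now (2), (3) and Lemma 1 give the upper bound:
$$\|F\|_p\le\|H\|_1^{1/p}\,\|H\|_\infty^{1-1/p}\le(\pi\ell)^{1/p}\Big(\coth\frac w2\Big)^{2-2/p}.$$

## 4. The lower bound in Theorem B

**Lemma 2.** *For every $\theta\in(0,\pi)$,*
$$\int_1^{e^\ell}|\Theta(re^{i\theta})|\,r\,dr\ \ge\ \ell.$$

*Proof.* We show that the integral of $z\,\Theta(z)\,dz$ along the segment from $e^{i\theta}$ to $e^{\ell+i\theta}$ is real and at least $\ell$. By Lemma 1, $\sum_L|q_L|$ is bounded on the segment, so we may integrate term by term. The term $q_I=z^{-2}$ contributes $\ell$.

The group $\langle T\rangle$ permutes the other lifts freely, and $T^n$ pulls $z\,q_L\,dz$ back to $z\,q_{T^{-n}L}\,dz$. So the orbit of a lift $L\neq I$ contributes the integral of $z\,q_L\,dz$ along the whole ray $\arg z=\theta$. If $a=E^{-1}(0)$ and $b=E^{-1}(\infty)$ are the endpoints of $L$, then $E$ is a constant multiple of $(z-a)/(z-b)$. The contribution is therefore
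$$\int_0^{\infty e^{i\theta}}\frac{(a-b)^2\,z\,dz}{(z-a)^2(z-b)^2}.$$

The integrand is $O(|z|^{-3})$ at infinity, and both of its poles lie on the same real half-axis. By Cauchy's theorem we may rotate the ray onto the other real half-axis. The integral becomes
$$\int_0^\infty\frac{(a-b)^2\,x\,dx}{(x+|a|)^2(x+|b|)^2},$$
which is positive. ∎

Define $\phi\in(0,\pi/2)$ by $\cos\phi=\operatorname{sech}w$, so that $\tan\phi=\sinh w$. Consider the collar
$$C=\{re^{i\theta}:\ 1\le r<e^\ell,\ |\theta-\pi/2|<\phi\}.$$
By (1), its points are at distance less than $w$ from $I$. It injects into $X$: if $z$ and $E(z)$ both lie in $C$, then $d(I,E^{-1}I)<2w$, so $E\in\langle T\rangle$, and hence $E=\mathrm{id}$.

By (1) and Lemma 2,
$$\operatorname{Area}(C)=2\ell\tan\phi=2\ell\sinh w,\qquad \int_CF\,dA=\iint_C|\Theta|\,r\,dr\,d\theta\ge2\ell\phi .$$
The mean of $F$ over $C$ is thus at least $\phi/\tan\phi\ge\cos\phi=1/\cosh w$. Hölder's inequality on $C$ gives
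$$\|F\|_p\ge\frac{(2\ell\sinh w)^{1/p}}{\cosh w}.$$
This completes the proof of Theorem B. ∎

## 5. Proof of Theorem A

**Lemma 3.** *Let $\delta$ be the distance between two distinct lifts of $\alpha$.*

*(a) We have $\sinh\delta\ge1/\sinh(\ell/2)$.*

*(b) If $\alpha$ is a systole, then also $\delta\ge\ell/2$, and hence $\sinh\delta\ge1$.*

*Proof.* We may take the two lifts to be $I$ and $L$.

(a) By symmetry, suppose that the endpoints of $L$ satisfy $0<a<b$. Since $L$ does not cross $TL$, we have $b\le e^\ell a$. So on the semicircle $L$,
$$\sin\theta\le\frac{b-a}{b+a}\le\tanh\frac\ell2 .$$
By (1), $\cosh\delta\ge\coth(\ell/2)$, which is equivalent to (a).

(b) Let $x\in I$ and $x'\in L$. The orbit $\Gamma x'$ meets $I$ and is $T$-invariant, so it contains a point $x''\in I$ with $d(x,x'')\le\ell/2$. As $\alpha$ is a systole, distinct points of an orbit are at least $\ell$ apart. Thus
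$$\ell\le d(x',x'')\le d(x',x)+\ell/2,$$
and $\delta\ge\ell/2$. Multiplying $\sinh\delta\ge\sinh(\ell/2)$ by (a) gives $\sinh^2\delta\ge1$. ∎

Put $s=1$ in part 1 of Theorem A, and $s=e^{-L_0/2}$ in part 2. By Lemma 3, the number $w$ with $\sinh2w=s$ is admissible. Since $w$ is an absolute constant in part 1 and depends only on $L_0$ in part 2, Theorem B already gives Wu's theorem.

It remains to check the stated constants. From $s\le1$ we get $2\sinh w\le1$, $\coth^2(w/2)>\pi$ and $c:=\cosh w<1.1$. So Theorem B gives, for every $p$,
$$\frac4\pi\tanh w\ \le\ \ell^{-1/p}\,\|\nabla\ell_\alpha\|_p\ \le\ \frac2\pi\coth^2\frac w2 .$$
Here $\tanh w=s/(2c^2)$ and $\coth(w/2)=2c(1+c)/s$. The left side is therefore greater than $s/2$, and the right side is less than $14/s^2$. ∎

## 6. A by-product: sharp constants

This section is not needed for Theorem A. For $p=2$ the following limit is known from [1] and [5].

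**Corollary.** *Consider a sequence of pairs $(X,\alpha)$, of arbitrary genera, such that either $\ell\to0$, or $\alpha$ is a systole and $\ell\to\infty$. Then $\|\nabla\ell_\alpha\|_\infty\to2/\pi$, and for $1\le p<\infty$,*
$$\ell^{-1/p}\,\|\nabla\ell_\alpha\|_p\ \longrightarrow\ \frac2\pi\Big(\int_0^\pi\sin^{2p-2}\theta\,d\theta\Big)^{1/p}.$$

*Proof.* By Lemma 3 we can choose admissible $w\to\infty$, so that $\phi\to\pi/2$.

For $p=\infty$, Theorem B gives $\|F\|_\infty\le\coth^2(w/2)\to1$. It also gives $\|F\|_\infty\ge1$, because arbitrarily small widths are admissible.

For $p<\infty$, let $v$ be the function on $X$ equal to $\sin^2\theta$ on $C$ and to $0$ elsewhere. On $C$ we have $v=y^2|q_I|$, so the triangle inequality gives $|F-v|\le H-v$ on all of $X$. By (3), $\int_X(H-v)\,dA=(\pi-2\phi)\ell$. With Lemma 1 this yields
$$\|F-v\|_p^p\le(\pi-2\phi)\,\ell\,\coth^{2p-2}(w/2)=o(\ell).$$
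Since $\|v\|_p^p=\ell\int_{\pi/2-\phi}^{\pi/2+\phi}\sin^{2p-2}\theta\,d\theta$, the claim follows. ∎
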